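\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\ff{{\mathcal F}}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Phase retrieval for the FrFT by a change of variables]{Uniqueness in the phase retrieval problem for fractional Fourier transforms by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jaming: a function $u\in L^2(\R)$ is determined, up to a constant phase factor, by the moduli of all its fractional Fourier transforms, and suitable countable sets of orders suffice among compactly supported functions. In the coordinates $x-y$ and $(x^2-y^2)/2$, the measured intensities are the ordinary two-dimensional Fourier transform of $u(x)\overline{u(y)}/|x-y|$. The three parts of the theorem then become three textbook uniqueness properties of that transform. No time-frequency representation, rotation formula or sampling expansion is needed. As a complement, we show that the discrete set of orders need not be adapted to the size of the supports.
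\end{abstract}

\maketitle

\section{Introduction}

A detector records the intensity of a wave, and an experiment in quantum mechanics records a probability density. In both cases the object of interest is a complex-valued function of which only the modulus is seen. Deciding whether such data determine the function is a \emph{Phase Retrieval Problem}. A survey of the subject may be found in \cite{GKR}.

Here the measurements are moduli of \emph{Fractional Fourier Transforms} (FrFT). We normalise the Fourier transform on $\R^d$ by
$$
\ff f(\xi)=\widehat f(\xi)=\int_{\R^d}f(t)e^{-2i\pi\scal{t,\xi}}\dd t .
$$
As in \cite{Ja}, the FrFT of order $\alpha\notin\pi\Z$ of $u\in L^2(\R)$ is
\begin{equation}\label{eq:def}
\ff_\alpha u(\xi)=c_\alpha e^{-i\pi\xi^2\cot\alpha}\,\ff\bigl[e^{-i\pi t^2\cot\alpha}u(t)\bigr](\xi/\sin\alpha),
\end{equation}
where $c_\alpha$ is a constant of modulus $|\sin\alpha|^{-1/2}$, and $\ff_0u=u$.

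\begin{problem}[Phase retrieval from several FrFTs]\label{pb}\ \\
For which sets $\tau$ of orders, and within which classes of functions, do the equalities $|\ff_\alpha v|=|\ff_\alpha u|$, $\alpha\in\tau$, force $v=cu$ with $c\in\C$, $|c|=1$?
\end{problem}

Pauli's question corresponds to $\tau=\{0,\pi/2\}$ and has a negative answer. After partial results in \cite{CHST,AJ}, Fang and Hou \cite{FH} showed that no finite set works on all of $L^2(\R)$. In the positive direction, Jaming \cite[Theorem 5.1]{Ja} proved that $\tau=[-\pi/2,\pi/2]$ does. For compactly supported functions, he showed that one may take any set of positive measure, any set with a non-zero accumulation point, or an explicit sequence depending on the size of the supports. This is Theorem \ref{th:main} below, and our purpose is to simplify its proof.

The proof in \cite{Ja} ({\it see} also \cite{GKR}) goes through the ambiguity function $A(u)$. It quotes the theorem that $\ff_\alpha$ rotates $A(u)$, so that each measurement gives $A(u)$ on a line through the origin. In the discrete case, each vertical section of $A(u)$ is then expanded in a Shannon series. The Nyquist rate varies with the section, and the lines are fitted to all these rates by means of a tangent to a hyperbola. Finally, $A(u)$ is inverted.

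The case where all orders are measured has other proofs. It is known in quantum tomography, where one inverts the Radon transform of the Wigner function ({\it see} \cite{VR,Ja2}), and \cite{KLP} contains a rigorous proof for dense sets of orders. The shortest argument we know is in \cite[Section 5]{FH}: it computes the ambiguity function on lines by means of Weyl operators. Pineau, Ramos and Taylor \cite{PRT} obtain a much more general theorem for Schr\"odinger evolutions from dispersive and Carleman estimates. These arguments do not treat the discrete case.

\medskip

Our proof uses nothing about $\ff_\alpha$ beyond \eqref{eq:def}. We expand $|\ff_\alpha u|^2$ as a double integral in $x,y$ and take $x-y$ and $(x^2-y^2)/2$ as new variables. The measurements then \emph{are} the Fourier transform of a single function on the plane, from which $u$ is read off. If $u$ has compact support, this function lives in a rectangle, and Jaming's sequence of orders supplies its Fourier coefficients.

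The change of variables is not new. It is the classical device behind $L^4$ restriction estimates for plane curves \cite{Fe,Zy} and bilinear identities for the Schr\"odinger equation \cite{OT}. It expresses the fact that a non-zero vector is a difference of two points of a parabola in at most one way, and an analogous condition on eigenvalues is used for phase retrieval on finite graphs in \cite{Ja2,JM}. Working with the product $u(x)\overline{u(y)}$ is also standard. Our contribution is to observe that this one substitution yields the whole of Jaming's theorem. Remark \ref{rem:amb} gives the exact link with his proof.

\medskip

Section \ref{sec:prelim} contains two short lemmas, and Section \ref{sec:main} deduces the theorem from them. Section \ref{sec:step}, which is not needed for that proof, uses the same coordinates to strengthen the discrete case.

\section{Preliminaries}\label{sec:prelim}

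\subsection{Some standard facts}
Equalities between measurable functions are meant almost everywhere, and supports are essential supports. Besides Plancherel's theorem, we use three textbook facts.
\begin{enumerate}
\item[(F1)] The Fourier transform is continuous and one-to-one on the space of tempered distributions.
\item[(F2)] If $H\in L^1(\R^2)$ has compact support, then $s\mapsto\widehat H(\xi,s)$ is an entire function for each $\xi$.
\item[(F3)] If $H\in L^1(\R^2)$ is supported in a product of intervals of lengths $L$ and $M$, and if its Fourier coefficients $\widehat H(j/L,k/M)$, $j,k\in\Z$, all vanish, then $H=0$.
\end{enumerate}

\begin{lemma}\label{lem:rank}
If $u,v\in L^2(\R)$ satisfy $u(x)\overline{u(y)}=v(x)\overline{v(y)}$ on $\R^2$, then $v=cu$ with $|c|=1$.
\end{lemma}

\begin{proof}
Taking norms in $L^2(\R^2)$ gives $\norm{u}_2=\norm{v}_2$. Multiplying by $v(y)$ and integrating in $y$ gives $\scal{v,u}u=\norm{v}_2^2\,v$. The two equalities prove the claim.
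\end{proof}

\subsection{FrFT intensities as a Fourier transform in the plane}
For $u\in L^2(\R)$ and $s\in\R$, let
$$
I_u(\xi,s)=\bigl|\ff\bigl[e^{-i\pi st^2}u(t)\bigr](\xi)\bigr|^2 .
$$
The map $s\mapsto I_u(\cdot,s)$ is continuous from $\R$ to $L^1(\R)$, and by \eqref{eq:def},
\begin{equation}\label{eq:data}
I_u(\xi,\cot\alpha)=|\sin\alpha|\,|\ff_\alpha u(\xi\sin\alpha)|^2 .
\end{equation}
The change of variables
\begin{equation}\label{eq:cv}
p=x-y,\quad q=\frac{x^2-y^2}{2},\qquad\text{that is,}\qquad
x=\frac qp+\frac p2,\quad y=\frac qp-\frac p2,
\end{equation}
is a diffeomorphism from $\{x\neq y\}$ onto $\{p\neq0\}$, with $\mathrm{d}p\dd q=|p|\dd x\dd y$. We set
$$
H_u(p,q)=\frac{u(x)\overline{u(y)}}{|p|}.
$$

\begin{lemma}\label{lem:key}
For every $u\in L^2(\R)$, we have $I_u=\widehat{H_u}$ as tempered distributions on $\R^2$. If moreover $u\in L^1(\R)$, then $H_u\in L^1(\R^2)$ and the equality holds at every point.
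\end{lemma}

\begin{proof}
If $u$ is integrable, then $\norm{H_u}_1=\norm{u}_1^2$, and expanding the square gives
\begin{align*}
I_u(\xi,s)&=\iint u(x)\overline{u(y)}\,e^{-2i\pi\left(\xi(x-y)+s(x^2-y^2)/2\right)}\dd x\dd y\\
&=\iint H_u(p,q)\,e^{-2i\pi(\xi p+sq)}\dd p\dd q .
\end{align*}
The general case follows by density. Indeed, let $u,w\in L^2(\R)$, $s\in\R$ and $p\neq0$. By Cauchy--Schwarz and Plancherel, both $\int|I_u-I_w|(\xi,s)\dd\xi$ and
$$
\int|H_u-H_w|(p,q)\dd q=\int\bigl|u(y+p)\overline{u(y)}-w(y+p)\overline{w(y)}\bigr|\dd y
$$
are at most $(\norm{u}_2+\norm{w}_2)\norm{u-w}_2$. With $w=0$, this shows that $I_u$ and $H_u$ are locally integrable and tempered. With $w=u\chi_{[-n,n]}$ and $n\to\infty$, it shows that $I_w\to I_u$ and $H_w\to H_u$ as tempered distributions.
\end{proof}

\section{Reconstruction from several fractional Fourier intensities}

\subsection{Reconstruction from Jaming's sets of orders}\label{sec:main}

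\begin{theorem}[Jaming \cite{Ja}]\label{th:main}
Let $u,v\in L^2(\R)$ and $\tau\subset[-\pi/2,\pi/2]$ satisfy one of the following conditions:
\begin{enumerate}
\item $\tau=[-\pi/2,\pi/2]$;
\item $u$ and $v$ have compact support, and $\tau$ has positive measure or has a non-zero accumulation point;
\item $u$ and $v$ are supported in $[-a,a]$, $a>0$, and $\tau=\{\alpha_k:k\in\Z\}$, where $\alpha_0=\pi/2$ and $\alpha_k=\arctan(a^2/k)$ for $k\neq0$.
\end{enumerate}
If $|\ff_\alpha v|=|\ff_\alpha u|$ for all $\alpha\in\tau$, then $v=cu$ for some $c\in\C$ with $|c|=1$.
\end{theorem}

\begin{proof}
Let $H=H_u-H_v$. By Lemma \ref{lem:rank}, it suffices to show that $H=0$. By Lemma \ref{lem:key} and \eqref{eq:data}, $\widehat H=I_u-I_v$ vanishes on the lines $s=\cot\alpha$, $\alpha\in\tau\setminus\{0\}$.

In case (1), these lines cover the plane, so $H=0$ by (F1).

In the other two cases, $u$ and $v$ are supported in an interval $[-a,a]$. As $x^2,y^2\in[0,a^2]$ there, $H$ is an integrable function supported in the rectangle
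$$
[-2a,2a]\times[-a^2/2,a^2/2].
$$

In case (2), $\tau$ always has an accumulation point $\beta\neq0$, since a set of positive measure has infinitely many points outside some neighbourhood of $0$. For each $\xi$, the function $\widehat H(\xi,\cdot)$ is entire by (F2), and its zeroes accumulate at $\cot\beta$. Hence $\widehat H=0$, and $H=0$.

In case (3), $\cot\alpha_k=k/a^2$, so $\widehat H\bigl(j/(4a),k/a^2\bigr)=0$ for all $j,k\in\Z$. The rectangle has sides $4a$ and $a^2$, so $H=0$ by (F3).
\end{proof}

\begin{remark}
In case (3), the proof uses only the numbers
$$
\Bigl|\ff_{\alpha_k}u\Bigl(\frac{j\sin\alpha_k}{4a}\Bigr)\Bigr|,\qquad j,k\in\Z .
$$
The measurements may thus be taken discrete in both variables.
\end{remark}

\begin{remark}\label{rem:amb}
The ambiguity function used in \cite{Ja} is
$$
A(u)(p,\eta)=\int u(t+p/2)\overline{u(t-p/2)}e^{-2i\pi t\eta}\dd t .
$$
Transforming $H_u$ in the variable $q$ alone gives $A(u)(p,ps)$. Thus $A(u)$ lies halfway between $H_u$ and $I_u$, up to the substitution $\eta=ps$. That substitution turns our parallel lines into a pencil of lines through the origin, and makes the sampling step depend on $p$. Neither complication arises when one goes directly from $H_u$ to $I_u$.
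\end{remark}

\subsection{Reconstruction from orders that do not depend on the support}\label{sec:step}
If the step $1/a^2$ between the cotangents is replaced by a larger one, the data only give a periodisation of $H$. The product structure of $H$ shows that this is still enough. We have not found the following statement in the literature.

\begin{theorem}\label{th:step}
Let $b>0$ and let $u,v\in L^2(\R)$ have compact support. If $|\ff_\alpha v|=|\ff_\alpha u|$ whenever $\cot\alpha\in b^{-1}\Z$, then $v=cu$ for some $c\in\C$ with $|c|=1$.
\end{theorem}

\begin{proof}
Let $[-a,a]$ contain both supports and let $H=H_u-H_v$. Let $\Sigma\subset[-a,a]^2$ be the support of $K(x,y)=u(x)\overline{u(y)}-v(x)\overline{v(y)}$. This is a compact set, symmetric about the diagonal, and we must show that it is empty.

The Fourier coefficients of $\sum_{m\in\Z}H(p,q+mb)$ on $[-2a,2a]\times[0,b]$ are $\widehat H\bigl(j/(4a),k/b\bigr)=0$, so this locally finite sum vanishes. Hence, if $(p,q)$ is in the support of $H$, so is $(p,q+mb)$ for some integer $m$ with $0<|m|\leq a^2/b$. By \eqref{eq:cv}, whenever $(x,y)\in\Sigma$ and $p=x-y\neq0$, there is such an $m$ with
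\begin{equation}\label{eq:partner}
\Bigl(x+\frac{mb}{p},\,y+\frac{mb}{p}\Bigr)\in\Sigma .
\end{equation}

This forces $b/|p|\leq2a$, so $K=0$ on the strip $|x-y|<b/(2a)$. Apply Lemma \ref{lem:rank} to the restrictions of $u$ and $v$ to intervals of length $b/(2a)$. It shows that $u$ and $v$ have the same support $E$, and that each $x\in E$ has a neighbourhood on which $v=c(x)u$, for a unique constant $c(x)$ of modulus $1$. The function $c$ is locally constant on $E$. Near a point $(x,y)\in E\times E$ we have $K=\bigl(1-c(x)\overline{c(y)}\bigr)\,u\otimes\overline u$. Therefore
$$
\Sigma=\{(x,y)\in E\times E:\ c(x)\neq c(y)\},
$$
and this set is relatively open in $E\times E$.

Suppose that $\Sigma\neq\emptyset$. As $\Sigma$ is compact, symmetric and misses the diagonal, we may choose $(x,y)\in\Sigma$ with $p=x-y>0$ minimal and, subject to this, with $x$ minimal. The support of an $L^2$ function has no isolated points, so there are $y_n\in E\setminus\{y\}$ tending to $y$. For large $n$ we have $(x,y_n)\in\Sigma$, hence $p_n:=x-y_n>p$. After passing to a subsequence, \eqref{eq:partner} holds for all the points $(x,y_n)$ with the same $m$. Then $x_n':=x+mb/p_n\in E$, and in the limit
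$$
(x',y'):=(x+mb/p,\,y+mb/p)\in\Sigma .
$$
The minimality of $x$ gives $m>0$, so $x_n'<x'$ and $x_n'\to x'$. For large $n$ we thus have $(x_n',y')\in\Sigma$ and $0<x_n'-y'<p$, which contradicts the minimality of $p$.
\end{proof}

\section{Conclusion}

When the order is parametrised by its cotangent, the FrFT intensities of $u$ form the Fourier transform of one function $H_u$ on the plane. The three parts of Jaming's theorem then follow from the injectivity of the Fourier transform, the principle of isolated zeroes and the uniqueness of Fourier series. The constant $a^2$ in the discrete case is the height of a rectangle containing the support of $H_u$. With the additional argument of Section \ref{sec:step}, it may be replaced by any positive number, so that one fixed sequence of orders separates all compactly supported functions up to a constant phase factor.

\end{document}
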